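\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}

\newcommand{\mad}{\operatorname{mad}}
\newcommand{\Poc}{P_{\mathrm{oc}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}

\begin{document}
\title{An elementary proof of the sharp fractional coloring bound for planar graphs of given odd girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu, Li, and Wang proved that an $n$-vertex planar graph of girth at least $2k+3$ has fractional chromatic number at most $\frac{(2k+1)n}{kn+1}$, and that for $k=1$ it is enough to exclude triangles. Their proofs use Guenin's theorem on weakly bipartite graphs, the folding lemma, and a strengthening of Gr\"otzsch's theorem. We obtain both results from one short, self-contained argument that uses none of these. Its main step is a version of Euler's formula for non-crossing cycles.

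The argument needs only odd girth at least $2k+3$, so it also proves Naserasr's fractional coloring conjecture. Under this hypothesis the bound is attained for every $k$ and infinitely many $n$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Graphs are finite and have no loops or parallel edges; multigraphs may have parallel edges. A graph has \emph{girth} (\emph{odd girth}) at least $\ell$ if it has no cycle (no odd cycle) shorter than $\ell$. A \emph{fractional coloring} of $G$ gives nonnegative values to the independent sets so that the sets containing any one vertex have total value at least $1$. The least possible sum of all values is the \emph{fractional chromatic number} $\chi_f(G)$. Our subject is the following conjecture.

\begin{conjecture}[Naserasr~\cite{Naserasr}]\label{conj}
If $k\ge1$ and $G$ is planar with odd girth at least $2k+3$, then $\chi_f(G)\le\frac{2k+1}{k}$.
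\end{conjecture}

Gr\"otzsch's theorem settles the case $k=1$. For general $k$, the conclusion was obtained for girth at least $8k-4$ by Pirnazar and Ullman~\cite{PU}, and it follows for odd girth at least $4k+3$ from recent work of Naserasr~\cite{Naserasr26} on circular colorings. For triangle-free planar graphs on $n$ vertices, Dvo\v{r}\'ak, Sereni, and Volec~\cite{DSV} gave the bound $\frac{9n}{3n+1}$.

The closest earlier work is that of Hu, Li, and Wang~\cite{HLW}. Their Theorem~2 gives $\chi_f(G)\le\frac{(2k+1)n}{kn+1}$ for $n$-vertex planar graphs of girth at least $2k+3$. Its proof combines an edge count with Guenin's excluded-minor theorem~\cite{Guenin}. Their Theorem~3 gives the sharp bound $\frac{3n}{n+1}$ for triangle-free planar graphs. Here the edge count fails because of $4$-cycles, which they handle with the folding lemma~\cite{KZ}, a precoloring extension of Gr\"otzsch's theorem, and a gluing of fractional colorings.

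We keep their first step, which is to look for a light \emph{odd-cycle transversal}, that is, a set of vertices meeting every odd cycle. Vertex weights $w_v$ are always nonnegative, and $w(S)=\sum_{v\in S}w_v$.

\begin{proposition}\label{prop:oct}
Let $G$ be a planar graph of odd girth at least $\ell\ge5$ with vertex weights $w$, and let $s,t$ be distinct vertices. Then $G$ has an odd-cycle transversal $Z$ with
$$w(Z)\le\frac{w(V(G)\setminus\{s,t\})}{\ell-2}.$$
\end{proposition}

The weaker bound $w(V(G))/(\ell-2)$ is proposed in~\cite[Section~4]{HLW} as a route to Conjecture~\ref{conj}. Proposition~\ref{prop:oct} gives the following theorem, which contains Theorems~2 and~3 of~\cite{HLW} as well as the conjecture.

\begin{theorem}\label{thm:main}
Let $k\ge1$ be an integer. If $G$ is an $n$-vertex planar graph of odd girth at least $2k+3$, then
$$\chi_f(G)\le\frac{(2k+1)n}{kn+1}.$$
For every $n\equiv2\pmod{2k+1}$, some such graph attains equality.
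\end{theorem}

The proof has three steps. A smallest set of paths that pairs up the odd faces in the vertex--face incidence graph gives a transversal, together with many disjoint cuts. These cuts can be turned into non-crossing cycles. An Euler-type inequality then bounds the number of such cycles. The edges of $G$ are never counted, so short even cycles need no separate treatment. We assume only linear programming duality and textbook facts about plane graphs.

The first step is known. The use of the incidence graph is due to Fiorini, Hardy, Reed, and Vetta~\cite{FHRV}; see also Kr\'al', Sereni, and Stacho~\cite{KSS}. The cuts come from a theorem of Seymour~\cite{Seymour}, and we include Seb\H{o}'s short proof of it~\cite{Sebo}. The uncrossing in the second step is a standard technique. To our knowledge, the inequalities of the last two steps (Lemmas~\ref{lem:euler} and~\ref{lem:regions}) are new.

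Hu, Li, and Wang reach their planar results through a general bound. We do not need it, but we give a direct proof so that all three of their theorems are covered. Let $\mad(G)$ be the largest average degree of a subgraph of $G$. Let $\Poc(G)$ be the polyhedron of nonnegative vectors on $E(G)$ with sum at least $1$ on every odd cycle.

\begin{theorem}[{\cite[Theorem~1]{HLW}}]\label{thm:general}
Suppose that $G$ has odd girth at least $\ell\ge3$, that $\mad(G)<2\ell$, and that all extreme points of $\Poc(G)$ are integral. Then $\chi_f(G)\le\frac{4\ell}{2\ell-\mad(G)}$.
\end{theorem}

We prove Proposition~\ref{prop:oct} in Section~\ref{sec:oct} and the two theorems in Section~\ref{sec:frac}. A reader who wants only the girth theorem of~\cite{HLW} can replace Lemmas~\ref{lem:euler} and~\ref{lem:regions} by the shortcut in Section~\ref{sec:girth}. Section~\ref{sec:end} lists what remains open.

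\section{Odd-cycle transversals of planar graphs}\label{sec:oct}

\subsection{Packing cuts}

A \emph{cut} of a multigraph is the set $\delta(Y)$ of edges with exactly one end in a vertex set $Y$. Two parallel edges count as a cycle.

\begin{lemma}[Seymour~\cite{Seymour}]\label{lem:cuts}
Let $H$ be a bipartite multigraph, and let $J\subseteq E(H)$ contain at most half of the edges of every cycle. Then $H$ has $|J|$ pairwise disjoint cuts, each containing exactly one edge of $J$.
\end{lemma}

\begin{proof}[Proof (Seb\H{o}~\cite{Sebo})]
We use induction on $|J|$, and may assume $J\ne\varnothing$. Give cost $-1$ to the edges of $J$ and cost $1$ to the others, so that no cycle has negative cost. Among the paths of minimum cost, let $P$ have the fewest edges. Let $b$ be its last vertex and $e$ its last edge. For each vertex $x\ne b$ of $P$, the segment $P_x$ from $x$ to $b$ has negative cost, as otherwise we could remove it. In particular, $e\in J$. No other edge $bx$ is in $J$, since it would either extend $P$ to a cheaper path or close a negative cycle with $P_x$.

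We claim that every cycle $C$ through $b$ that avoids $e$ has positive cost. If $C$ meets $P$ only in $b$, then $P$ can be extended along all of $C$ but its last edge. The extension has nonnegative cost and the omitted edge has cost $1$, as required. Otherwise, let $x$ be the last vertex of $P-b$ on $C$. Each of the two arcs of $C$ from $x$ to $b$ forms a cycle with $P_x$, so both arcs have positive cost. This proves the claim. Since $H$ is bipartite, $C$ in fact has cost at least $2$.

Contract the edges at $b$ to obtain a bipartite multigraph $H'$. A cycle of $H'$ is either a cycle of $H$, or a cycle $C$ of $H$ with its two edges at $b$ removed. These two edges have total cost $0$ if $e\in C$, and $2$ otherwise. Hence $H'$ has no negative cycle. Apply induction to $H'$ and $J\setminus\{e\}$, and add the cut $\delta(\{b\})$.
\end{proof}

\subsection{Euler's formula for non-crossing cycles}

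In Lemmas~\ref{lem:euler} and~\ref{lem:regions}, $G$ is a $2$-connected plane graph with vertex set $V$, face set $F$, and dual $G^*$. We use three standard facts (see~\cite{Diestel}). A plane graph is $2$-connected exactly when all its faces are bounded by cycles. A cycle properly contained in a $2$-connected graph has an \emph{ear}, a path that shares just its two distinct ends with the cycle. The cycles of $G$ correspond to the partitions of $F$ into two sets that are connected in $G^*$.

Two cycles \emph{cross} if each side of one shares a face with each side of the other. Families may have repeated members.

\begin{lemma}\label{lem:euler}
Let $\cC$ be a family of cycles of $G$, no two of which cross. For $v\in V$, let $d(v)$ be the maximum, over pairs of faces at $v$, of the number of members of $\cC$ separating the pair. Then
$$\sum_{C\in\cC}(|C|-2)\le\sum_{v\in V}d(v)-2\max_{v\in V}d(v).$$
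\end{lemma}

When $\cC$ consists of all face boundaries, both sides equal $2|V|-4$ by Euler's formula.

\begin{proof}
Choose faces $f_0,f_1$ separated by $\max_v d(v)$ members of $\cC$, and make $f_0$ the outer face. The interiors of any two members are then nested or disjoint.

Consider a cycle $K$ of $G$ and a subfamily $\cA\subseteq\cC$ drawn in the closed disc bounded by $K$. The \emph{depth} of a face is the number of members of $\cA$ that enclose it. Let $h(v)$ be the largest depth of a face at $v$, and let $M$ be the largest depth of any face. We prove
\begin{equation}\label{eq:disc}
\sum_{C\in\cA}(|C|-2)+2M\le\sum_{v\text{ strictly inside }K}d(v)+\sum_{v\in V(K)}h(v)
\end{equation}
by induction on $|\cA|$ plus the number of faces inside $K$. The case $\cA=\varnothing$ is trivial. If $K\in\cA$, then deleting one copy of $K$ lowers both sides by $|K|$, and induction applies.

Otherwise, take the part of $G$ in the disc and erase the interiors of the members of $\cA$. All faces of the remaining graph are bounded by cycles, so it is $2$-connected. It contains a member of $\cA$, so it is not just $K$. Take an ear $P$ of $K$ in this graph, with ends $p$ and $q$. It cuts the disc into two discs, and each member of $\cA$ lies in one of them. Write $h_1,M_1$ and $h_2,M_2$ for the parameters of the two resulting subfamilies, and put $m=\min\{M_1,M_2\}$. Then $M_1+M_2=M+m$, and
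$$
h_1(v)+h_2(v)\le
\begin{cases}
d(v)&\text{if $v$ is an inner vertex of $P$},\\
h(v)+m&\text{if $v\in\{p,q\}$},\\
h(v)&\text{if $v\in V(K)\setminus\{p,q\}$}.
\end{cases}
$$
The first case holds because two faces in different discs are separated by every member of $\cA$ that encloses either of them. The other two hold because $h=\max\{h_1,h_2\}$, where the smaller term is at most $m$, and is $0$ at a vertex lying on only one disc. Adding the inequalities~\eqref{eq:disc} for the two discs and cancelling $2m$ completes the induction.

Finally, apply~\eqref{eq:disc} with $\cA=\cC$ and with $K$ the boundary of $f_0$. The depth of a face is now the number of members separating it from $f_0$. Thus $h(v)\le d(v)$ on $K$, and the face $f_1$ shows that $M\ge\max_v d(v)$.
\end{proof}

\subsection{From cuts to cycles}

The \emph{incidence graph} $R$ has vertex set $V\cup F$ and an edge $vf$ whenever the vertex $v$ lies on the face $f$. We draw it in the natural way, so that it meets $G$ only in $V$. Adding the edges of $G^*$ to $R$ gives a plane multigraph $R^+$.

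A \emph{region} is a set $X\subseteq V\cup F$ that contains some faces but not all. It \emph{separates} two elements if it contains exactly one of them. Let $\partial X$ be the nonempty set of edges of $G$ whose two faces are separated by $X$. We call $X$ \emph{odd} if $|\partial X|$ is odd or, equivalently, if $X$ contains an odd number of faces of odd length.

\begin{lemma}\label{lem:regions}
Suppose that $G$ has odd girth at least $\ell\ge5$, and let $s,t\in V$ be distinct. Give each odd region the value $\ell-2$ and each other region the value $2$. Let $w$ be vertex weights, and let $\cX$ be a family of regions in which, for each edge $vf$ of $R$, at most $w_v$ members separate $v$ from $f$. Then the total value of $\cX$ is at most $2w(V\setminus\{s,t\})$.
\end{lemma}

\begin{proof}
Fix $G,s,t$, and choose a counterexample $(\cX,w)$ that minimizes $\sum_{X\in\cX}(|\partial X|-1)$ and, subject to this, $\sum_{X\in\cX}|F\cap X|\,|F\setminus X|$. Replacing a member by its complement changes nothing, so we do this freely.

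\smallskip\noindent
(a) \emph{No two members $X,Y$ divide $F$ into four nonempty parts.}

Suppose that they do. If both are odd, we may assume that $X\cap Y$ is odd, by complementing $Y$ if necessary. Replace $X,Y$ by the regions $X\cap Y$ and $X\cup Y$. The number of odd members does not drop. No two elements are separated more often than before, and a face in $X\setminus Y$ is separated less often from a face in $Y\setminus X$. This contradicts the choice of $(\cX,w)$.

\smallskip\noindent
(b) \emph{For $X\in\cX$ and $v\in V$, the faces in $X$ lie in one component of $R^+[X\setminus\{v\}]$.}

Otherwise, partition $X\setminus\{v\}$ into sets $A$ and $B$, each containing a face, with no edge of $R^+$ between them. Replace $X$ by $X\setminus A$ and $X\setminus B$, and raise $w_v$ by $1$. The number of members separating the ends of an edge of $R^+$ rises by at most $1$ for edges at $v$, and is unchanged for all other edges. Hence the hypothesis still holds, and the two new boundaries partition $\partial X$. The total value rises by at least $2$, while the bound rises by at most $2$. We obtain a counterexample in which the first sum is smaller by $1$, a contradiction.

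\smallskip\noindent
(c) \emph{For $X\in\cX$, the set $\partial X$ is a cycle with sides $F\cap X$ and $F\setminus X$.}

First, the faces in $X$ are consecutive around each vertex $v$. If not, we may assume that $v\in X$ and that faces $f_1,f_2,f_3,f_4$ occur in this order around $v$, with $f_1,f_3\in X$ and $f_2,f_4\notin X$. By~(b), the path $f_1vf_3$ extends to a cycle of $R^+[X]$. This cycle separates $f_2$ from $f_4$ in the plane, contrary to~(b) for the complement of $X$.

By~(b), any two faces in $X$ are joined by a path in $R^+[X]$. We can now reroute this path around each vertex of $V$, using dual edges within $X$. So $F\cap X$ is connected in $G^*$. The same holds for $F\setminus X$, and (c) follows.

\smallskip
By (a) and (c), Lemma~\ref{lem:euler} applies to the cycles $\partial X$. Odd cycles have length at least $\ell$ and even cycles have length at least $4$, so the value of $X$ is at most $|\partial X|-2$. A region that separates two faces at $v$ separates $v$ from one of them, so $d(v)\le2w_v$. The total value is therefore at most
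$$\sum_{v\in V}d(v)-d(s)-d(t)\le2w(V\setminus\{s,t\}),$$
a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:oct}]
We may assume that $G$ has at least three vertices and is $2$-connected. Indeed, we can extend $G$ to a triangulation and replace each added edge by a path of length $\ell$ whose inner vertices have weight $0$. We may then assume that the weights are positive integers, because the bound and the least weight of a transversal are both continuous and homogeneous in $w$.

Obtain $H$ from $R$ by subdividing each edge $vf$ into a path of length $w_v$. A cycle of $H$ uses zero or two of the paths at each $v\in V$, so $H$ is bipartite. Let $T$ be the set of faces of odd length. Since $|T|$ is even and $H$ is connected, $H$ has a \emph{$T$-join}, an edge set whose vertices of odd degree are exactly those in $T$. Let $J$ be a smallest one. Summing degrees gives
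\begin{equation}\label{eq:parity}
|J\cap\delta(Y)|\equiv|Y\cap T|\pmod2\qquad\text{for all }Y\subseteq V(H).
\end{equation}

Let $Z$ be the set of vertices of $G$ incident with $J$. Each $v\in Z$ has even degree in $J$, so $J$ contains at least two whole paths at $v$. Hence $2w(Z)\le|J|$. An odd cycle $C$ of $G$ encloses an odd number of faces in $T$. By~\eqref{eq:parity}, some edge of $J$ leaves the set of vertices of $H$ strictly inside $C$, and it must end on $C$. Thus $Z$ is an odd-cycle transversal.

The symmetric difference of $J$ and a cycle is again a $T$-join, so $J$ satisfies the hypothesis of Lemma~\ref{lem:cuts}. We get $|J|$ disjoint cuts $\delta(Y_i)$, and by~\eqref{eq:parity} each $Y_i\cap(V\cup F)$ is an odd region. For an edge $vf$ of $R$, at most $w_v$ of these regions separate $v$ from $f$, since their cuts use different edges of the path replacing $vf$. Lemma~\ref{lem:regions} now gives
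\[2(\ell-2)\,w(Z)\le(\ell-2)\,|J|\le2w(V\setminus\{s,t\}).\qedhere\]
\end{proof}

\section{Fractional chromatic numbers}\label{sec:frac}

\subsection{Planar graphs of given odd girth}

By linear programming duality, $\chi_f(G)\le r$ holds exactly when, for all vertex weights $w$, some independent set has weight at least $w(V(G))/r$; see~\cite{SU}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The case $n=1$ is trivial. For $n\ge2$ and any weights $w$, apply Proposition~\ref{prop:oct} with $\ell=2k+3$ and with $s,t$ the two heaviest vertices. It gives an odd-cycle transversal $Z$ with
\begin{equation}\label{eq:Z}
w(Z)\le\frac{n-2}{(2k+1)n}\,w(V(G)).
\end{equation}
One color class of the bipartite graph $G-Z$ then has weight at least
$$\frac12\Big(1-\frac{n-2}{(2k+1)n}\Big)w(V(G))=\frac{kn+1}{(2k+1)n}\,w(V(G)),$$
which proves the bound.

For equality we adapt the examples of Jones~\cite{Jones} for $k=1$. Let $G_0=K_2$. To form $G_{j+1}$, take a vertex $b$ of degree at most $2$ in $G_j$, add a vertex $b'$ with the same neighbors, and join $b$ to $b'$ by a new path of length $2k+1$. This preserves planarity and creates new vertices of degree $2$. An odd cycle that uses the new path has length at least $2k+3$, and any other odd cycle maps to an odd closed walk of the same length in $G_j$. So every $G_j$ has odd girth at least $2k+3$.

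Let $I$ be an independent set of $G_{j+1}$. If $b,b'\in I$, then $I$ has at most $k-1$ inner vertices of the new path. Otherwise we may assume by symmetry that $b'\notin I$, and $I$ has at most $k$ inner vertices. In both cases $I$ has at most $k$ vertices outside $G_j$. Thus $G_j$ has $n=2+(2k+1)j$ vertices and independence number at most $1+kj=\frac{kn+1}{2k+1}$. Unit weights give $\chi_f(G_j)\ge\frac{(2k+1)n}{kn+1}$.
\end{proof}

\subsection{A shortcut for planar graphs of given girth}\label{sec:girth}

If $G$ has girth at least $\ell=2k+3$, then~\eqref{eq:Z} follows from Lemma~\ref{lem:cuts} and the edge count of~\cite{HLW}. Here the $T$-join is taken in the dual, as in Hadlock~\cite{Hadlock}.

Put $c_{uv}=\min\{w_u,w_v\}$. We first find a transversal $Z$ with $w(Z)\le\frac1\ell\sum_ec_e$. For this inequality we may assume, as before, that $G$ is $2$-connected and that the weights are positive even integers. Obtain a bipartite graph $H$ from $G^*$ by subdividing the edge dual to each $e$ into a path of length $c_e$. Let $T$ be the set of odd faces and $J$ a smallest $T$-join of $H$. By~\eqref{eq:parity}, $J$ crosses every odd cycle of $G$. Taking a lighter end of each crossed edge gives a transversal $Z$ with $w(Z)\le|J|$. Each of the $|J|$ cuts from Lemma~\ref{lem:cuts} separates two faces, so it has at least $\ell$ edges by the girth assumption. Hence $\ell|J|\le|E(H)|=\sum_ec_e$.

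Now return to the original graph. We may assume $n\ge\ell$, since otherwise $G$ is a forest. Then $\rho=\frac{\ell(n-2)}{(\ell-2)n}\ge1$, and by Euler's formula any $i$ vertices span at most $\rho i$ edges. List the vertices by decreasing weight and charge each edge to its later end. Summation by parts gives $\sum_ec_e\le\rho\,w(V(G))$, and~\eqref{eq:Z} follows.

\subsection{Graphs with an integral covering polyhedron}

The next proof is the argument of~\cite{HLW} in dual form. It constructs the coloring directly, without vertex weights. Its first paragraph is the fractional version of Hakimi's orientation theorem~\cite{Hakimi}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let each edge $e=uv$ divide a unit load into nonnegative shares $p_{e,u}$ and $p_{e,v}$ for its ends, so that the sum of the squares of the vertex loads is minimum. Let $U$ be the set of vertices of largest load. An edge with just one end in $U$ gives that end nothing, as otherwise a small shift would lower the sum. So the largest load is $|E(G[U])|/|U|\le\mad(G)/2$.

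The constant vector $1/\ell$ lies in $\Poc(G)$, so it dominates a convex combination of extreme points. These are integral, so their supports define a random edge set $B$ that meets every odd cycle and contains each edge with probability at most $1/\ell$. For each $e\in B$ delete one end, choosing $v$ with probability $p_{e,v}$. Then choose a color class of the remaining bipartite graph by a fair coin. Each vertex lies in this independent set with probability at least $\frac12\big(1-\frac{\mad(G)}{2\ell}\big)$. Dividing the distribution by this number gives the required fractional coloring.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The graphs $G_j$ show that $\frac{2k+1}{k}$ is the supremum of $\chi_f$ over planar graphs of odd girth at least $2k+3$, and by Theorem~\ref{thm:main} it is never attained. For $j\ge2$ these graphs contain $4$-cycles. They therefore do not decide whether the supremum is smaller for girth at least $2k+3$, a question raised in~\cite{HLW}.

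Our proof does not show that $2k+1$ colors suffice with $k$ colors on each vertex, which is a stronger conjecture of Naserasr~\cite{Naserasr}. Lemmas~\ref{lem:euler} and~\ref{lem:regions} also depend on planarity, so the corollaries in~\cite{HLW} for $K_5$-minor-free graphs still rely on Guenin's theorem to verify the hypothesis of Theorem~\ref{thm:general}.

\section*{Declaration of AI usage}

This paper was written by an AI system. Its proofs have not been independently refereed.

\end{document}
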